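# Ordered Phases and Latent Heat of Quasi-One-Dimensional Stacked Triangular Ising Antiferromagnets: Rigorous Results

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stacked triangular antiferromagnetic Ising (STAFI) model with strong interplane coupling, generalized so that each site of the triangular lattice carries $n$ spin-1/2 chains. The case $n=1$ is the usual model of CsCoCl$_3$ and CsCoBr$_3$. For large finite $n$ we determine all periodic Gibbs states away from three transition points, whose limiting positions we obtain in closed form. On cooling there are exactly one paramagnetic, six partially disordered (PD), twelve three-sublattice ferrimagnetic (3FR) and six two-sublattice ferrimagnetic (2FR) pure phases. This proves the stability of the PD phase. It also shows that the 3FR phase can survive all fluctuations in a finite-range model. For every $n$, including $n=1$, we prove that the latent heat of any first order transition is, to leading order, $J_0+k_{\rm B}T$ times the jump of the domain wall density.

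**Keywords:** CsCoCl$_3$, CsCoBr$_3$, quasi-one-dimensional Ising model, frustration, partially disordered phase, reflection positivity

## 1. Introduction

CsCoCl$_3$ and CsCoBr$_3$ consist of Ising chains along the c-axis, weakly coupled on a triangular lattice. The interchain coupling is frustrated, and neutron scattering shows that the spins order in several steps [1,2]. Three transitions have been reported for CsCoBr$_3$ [3].

Mekata [4] added a ferromagnetic next-nearest-neighbor coupling and found three ordered phases in mean field theory. In the PD phase the sublattice magnetizations are $(m,-m,0)$. In the 3FR phase their magnitudes are all different. In the 2FR phase they are $(m,m,-m')$. Shiba [5] refined the theory by treating each chain exactly.

Simulations by Koseki and Matsubara [6] left the intermediate phase unclear. Using larger lattices, Todoroki and Miyashita [7] found a PD phase, a first order transition to the 2FR phase, and no 3FR phase. They argued from cluster mean field theory that fluctuations destroy the 3FR phase. They supported the first order transition by the Z$_6$ symmetry and the renormalization group, and attributed its small latent heat mainly to the next-nearest-neighbor bonds.

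Later work on this competition, including its transverse-field version, is also numerical or approximate [8–10]. Exact PD ground states were recently found at a special point of a projected quantum Hamiltonian [11]. We know of no proof of a PD or 3FR phase in a finite-range spin-1/2 STAFI model.

In the present paper we give such a proof for the model with many chains per site, and we count its pure phases. We also derive a relation for the latent heat which holds in the model of ref. [7] itself. We do not determine the phase diagram at $n=1$.

## 2. Model and Results

Each site $v=(x,t)$ of the stacked triangular lattice carries spins $\sigma_{v,\alpha}=\pm1$, $\alpha=1,\dots,n$, with mean $m_v$. The Hamiltonian is

$$
\mathcal H=-\frac{J_0}{2}\sum_{x,t,\alpha}\sigma_{x,t,\alpha}\sigma_{x,t+1,\alpha}+U,\qquad
U=\frac{nJ_1}{2}\sum^{nn}m_vm_{v'}-\frac{nJ_2}{2}\sum^{nnn}m_vm_{v'} . \tag{1}
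$$

The last two sums run over nearest and next-nearest pairs in the c-plane, and $J_0,J_1,J_2>0$. Antiferromagnetic chains reduce to (1) by flipping every second layer. For $n=1$ this is the model of ref. [7]. We put

$$
\Gamma=e^{-\beta J_0},\quad a=\tfrac32\beta J_1,\quad j=3\beta J_2,\quad b=a+j,\quad s=\frac ja=\frac{2J_2}{J_1},\quad \gamma=\frac\Gamma b .
$$

The variable $\gamma$ increases with $T$. For $0<s<1/2$ define

$$
\gamma_1=1,\qquad \gamma_2=\frac{s}{1-s},\qquad \gamma_3=\left[\frac{s(2-s)}{1-s^2}\right]^{3/2}. \tag{2}
$$

A *pure phase* is an extremal Gibbs measure. A measure is *periodic* if it is invariant under a finite-index group of translations.

**Theorem 1.** *Fix $0<s<1/2$ and a compact set $K\subset(0,\infty)\setminus\{\gamma_1,\gamma_2,\gamma_3\}$. Let $J_1/J_0$ be small enough. Then there is $n_0$ such that, for all $n\ge n_0$ and all temperatures with $\gamma\in K$, the periodic Gibbs measures are exactly the mixtures of the pure phases below. Each has the period of the three sublattices.*

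| Range | Phase | Number | Magnetizations, up to order and overall sign |
|---|---|---|---|
| $\gamma>\gamma_1$ | paramagnetic | 1 | $(0,0,0)$ |
| $\gamma_2<\gamma<\gamma_1$ | PD | 6 | $(m,-m,0)$, $m>0$ |
| $\gamma_3<\gamma<\gamma_2$ | 3FR | 12 | $0<m_2<m_1<-m_3$ |
| $\gamma<\gamma_3$ | 2FR | 6 | $(m,m,-m')$, $m,m'>0$ |

The equalities in the table are exact at finite $n$. In particular, one sublattice of the PD phase has no magnetization at all.

Next let $\rho$ be the density of domain walls along the chains, and let $u$ be the mean of $U$ per spin.

**Theorem 2.** *Let $n\ge1$ and $\epsilon=\Gamma+a+j\le1/4$. Every periodic Gibbs measure satisfies*

$$
\rho\le\frac{\Gamma}{1+\Gamma},\qquad \rho-\beta u=p+O(\Gamma\sqrt\epsilon), \tag{3}
$$

*where $p$ does not depend on the measure and the error constant is absolute. Hence the energies per spin of two coexisting periodic phases differ by*

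$$
\Delta E=(J_0+k_{\rm B}T)\,\Delta\rho+O(k_{\rm B}T\,\Gamma\sqrt\epsilon). \tag{4}
$$

We prove Theorem 1 in §3 and §4, and Theorem 2 in §5.

## 3. Chain Mean Field Theory

Let $k=\begin{pmatrix}1&\Gamma\\ \Gamma&1\end{pmatrix}$ and $\sigma={\rm diag}(1,-1)$. The transfer matrix $e^{h\sigma/2}ke^{h\sigma/2}$ has largest eigenvalue $\Lambda(h)=\cosh h+(\sinh^2h+\Gamma^2)^{1/2}$. The free energy of a chain with magnetization $m$ is $g(m)=\sup_h[hm-\ln\Lambda(h)]$. It satisfies

$$
g(\pm1)=0,\qquad g'(m)={\rm arsinh}\frac{\Gamma m}{\sqrt{1-m^2}} .
$$

The functional of Shiba's theory [5] is

$$
F(m_1,m_2,m_3)=\frac a2M^2+\sum_i\Big[g(m_i)-\frac b2m_i^2\Big],\qquad M=\sum_i m_i .
$$

For $\gamma\in K$, the limit $J_1/J_0\to0$ forces $\Gamma\to0$. Then $F/b$ converges uniformly, and in $C^2$ on interior compact sets, to

$$
F_0=\frac{M^2}{2(1+s)}-\sum_i\Big[\frac{m_i^2}{2}+\gamma c_i\Big],\qquad c_i=\sqrt{1-m_i^2}.
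$$

**Proposition 3.** *The minimizers of $F_0$ form one orbit under permutations and overall sign. For $\gamma\ne\gamma_1,\gamma_2,\gamma_3$ they are interior, have positive definite Hessian, and have the forms listed in Theorem 1.*

*Proof.* The slope of $F_0$ diverges at the boundary, so minimizers are interior. They satisfy

$$
w(m_i)=-\lambda,\qquad w(m)=\frac{\gamma m}{\sqrt{1-m^2}}-m,\qquad \lambda=\frac{M}{1+s}.
$$

For $\gamma\ge1$, $F_0$ is strictly convex and the minimizer is $0$. It is nondegenerate for $\gamma>1$.

Let $\gamma<1$ and, by symmetry, $M\ge0$. Put $m_*=(1-\gamma^{2/3})^{1/2}$ and $\lambda_*=m_*^3$. The function $w$ decreases on $[-m_*,m_*]$ and increases outside, with $w(m_*)=-\lambda_*$. If $\lambda>\lambda_*$, the only root of $w=-\lambda$ is negative, contradicting $M\ge0$. So $\lambda\le\lambda_*$, and the roots satisfy

$$
m_-<0\le m_0\le m_*\le m_+\le|m_-| .
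$$

Three possibilities are excluded.

- If two coordinates equal $m_-$, then $M<0$.
- If two equal $m_0<m_*$, the second variation along their difference is negative.
- If none equals $m_-$, the previous case gives $M\ge2m_*$, so that $\lambda>\lambda_*$.

The remaining candidates are $X=(m_+,m_0,m_-)$ and $Y=(m_+,m_+,m_-)$.

For $\lambda>0$ the three roots solve the quartic $(m-\lambda)^2(1-m^2)=\gamma^2m^2$, whose four roots sum to $2\lambda$. The fourth root $m_4\in(0,1)$ is given by $\lambda=m_4(1+\gamma/c_4)$, where $c_4=(1-m_4^2)^{1/2}$. Thus $S(\lambda)=m_++m_0+m_-$ satisfies

$$
\frac{S(\lambda)}{\lambda}=2-\frac{m_4}{\lambda}=1+\frac{\gamma}{\gamma+c_4}. \tag{5}
$$

The right side has positive derivative for $\lambda>0$.

The candidate $X$ requires $S(\lambda)=(1+s)\lambda$. One solution is $\lambda=0$, the PD state with $m=(1-\gamma^2)^{1/2}$. By (5), any other solution has $c_4=\gamma/\gamma_2$. It therefore requires $\gamma<\gamma_2$ and equals

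$$
\lambda_0=\frac{(1-\gamma^2/\gamma_2^2)^{1/2}}{1-s}.
$$

With $\tau=\gamma^{2/3}$, expanding both sides verifies that

$$
\lambda_*^2-\lambda_0^2=\frac{1-s^2}{s^2}\,(\tau+\gamma_2)^2\,(\tau-\gamma_3^{2/3}). \tag{6}
$$

Hence $\gamma_3<\gamma_2$, and $0<\lambda_0<\lambda_*$ exactly when $\gamma_3<\gamma<\gamma_2$.

The candidate $Y$ requires $2m_++m_--(1+s)\lambda=0$. The left side is strictly decreasing in $\lambda$. It is positive at $0$ and equals $S(\lambda_*)-(1+s)\lambda_*$ at $\lambda_*$. By (5) and (6), a solution exists exactly when $\gamma\le\gamma_3$, and it is unique. For $\gamma<\gamma_3$ it has $w'>0$ in every coordinate, so its Hessian is positive definite.

Finally, $dm_i/d\lambda=-1/w'(m_i)$ shows that the Hessian at $X$ has determinant

$$
|w'(m_+)w'(m_0)w'(m_-)|\left(\frac{S'(\lambda)}{1+s}-1\right).
$$

By (5), this is positive at $\lambda_0$. At $\lambda=0$ it has the sign of $\gamma-\gamma_2$, so the PD state is not a minimizer for $\gamma<\gamma_2$. Exactly one candidate remains in each range. ∎

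By the implicit function theorem, for small $\Gamma$ the minimizers of $F$ are also interior and nondegenerate. They form one orbit $\mathcal M$, with the same stabilizers as those of $F_0$.

The limiting theory also gives the specific heat. We have $-dF_0/d\gamma=\sum_ic_i$, which equals $3$ in the paramagnetic phase and $1+2\gamma$ in the PD phase. In the 3FR phase, $c_+,c_0,c_-,-c_4$ are the roots of $(1-c^2)(c-\gamma)^2=\lambda^2c^2$, so $\sum_ic_i=(2+1/\gamma_2)\gamma$. The free energy per spin is $k_{\rm B}TbF_0/3$. The specific heat therefore jumps by $\frac23k_{\rm B}\Gamma(\beta J_0+1)^2$ at $\gamma_1$, and by $\frac13k_{\rm B}\Gamma(\beta J_0+1)^2$ at $\gamma_2$.

For the couplings of ref. [7], $s=1/150$ and (2) gives $k_{\rm B}T/J_0\simeq0.44,\ 0.16,\ 0.13$. The second jump is then only about 5% of the first.

## 4. Stability against Fluctuation

We now show that, for large finite $n$, each $\omega\in\mathcal M$ gives exactly one periodic Gibbs measure, and that all others are mixtures of these. We write $\omega_v$ for the component of $\omega$ on the sublattice of $v$. The positive constants $c,C$ are independent of $n$ and uniform for $\gamma\in K$.

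### 4.1 Reduction to the magnetizations

Let $|m\rangle$ be the normalized indicator of the configurations of $n$ spins with mean $m$. Put $W(m,m')=\langle m|k^{\otimes n}|m'\rangle$. The span of the $|m\rangle$ is invariant under $k^{\otimes n}$. So summing a column with free ends at fixed magnetizations gives $\prod_tW(m_t,m_{t+1})$, up to end factors.

Given all the $m_v$, the columns are independent one-dimensional systems with strictly positive transfer matrices, and they forget their ends. The Gibbs measures of (1) thus correspond affinely and one-to-one to those of the field $(m_v)$ with weight $e^{-\beta U}\prod W$. We work with this field.

Stirling's formula gives, uniformly,

$$
W=e^{-nI+O(\ln n)},\qquad
I(m,m')=\min_q\Big[\tfrac12{\rm ent}(q_1)+\tfrac12{\rm ent}(q_2)-{\rm ent}(q)-q(\sigma\ne\sigma')\ln\Gamma\Big]. \tag{7}
$$

Here ent is the entropy, and $q$ runs over laws of two spins whose marginals $q_1,q_2$ have means $m,m'$. This is a strictly convex problem in one parameter. Laplace's method therefore gives, on interior compact sets,

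$$
W=n^{-1/2}A(m,m')\,e^{-nI(m,m')}\big(1+O(n^{-1/2})\big), \tag{8}
$$

with $A>0$ and $I$ smooth. On the diagonal, (7) is the minimal free energy of a stationary Markov chain with magnetization $m$, so $I(m,m)=g(m)$.

We claim that $D(m,m')=I(m,m')-\frac12[g(m)+g(m')]$ is nonnegative, and positive for distinct interior $m,m'$. Indeed,

$$
\big(W e^{n(hm+h'm')/2}\big)^{1/n}\le\|e^{h\sigma/2}k^{1/2}\,k^{1/2}e^{h'\sigma/2}\|\le\sqrt{\Lambda(h)\Lambda(h')} .
$$

Equality in the second step requires $k^{1/2}e^{h\sigma}k^{1/2}$ and $k^{1/2}e^{h'\sigma}k^{1/2}$ to share their top eigenvector, which forces $h=h'$. Taking $h=g'(m)$ and $h'=g'(m')$ proves the claim.

A *cell* $z$ is the prism formed by an elementary triangle in two consecutive layers. Distributing the bonds over cells gives

$$
\mathcal I:=\sum I+\frac{\beta U}{n}=\sum_z\Phi_z+\frac j{12}\sum^{nnn}(m_v-m_{v'})^2, \tag{9}
$$

$$
\Phi_z=\frac{F({\rm top})+F({\rm bottom})}{12}+\frac16\sum_{\text{vertical edges of }z}D .
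$$

Let $d_z=\min_{\omega\in\mathcal M}\max_{v\in z}|m_v-\omega_v|$. By the claim, $\Phi_z$ is minimal only when $d_z=0$. Nondegeneracy and compactness then give

$$
\Phi_z\ge\tfrac16\min F+c\,d_z^2 . \tag{10}
$$

Call $z$ *good* if $d_z\le n^{-1/2}\ln n$, and *bad* otherwise. The *type* of a good cell is its nearest $\omega$.

The stationarity equations determine $M$ from any one coordinate. So distinct minimizers differ in at least two coordinates. For large $n$, good cells that share a face therefore have the same type.

### 4.2 A chessboard estimate for triangular cells

Let $f_z=\theta$ if $z$ is bad and $f_z=0$ otherwise. Let $p(\theta)$ be the pressure per cell after multiplying the weight by $\exp\sum_zf_z$.

**Lemma 4.** *For every periodic Gibbs measure $\mu$ of the original model and every finite set $B$ of cells,*

$$
\mu\Big(\exp\sum_{z\in B}f_z\Big)\le e^{|B|(p(\theta)-p(0))}.
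$$

This extends the chessboard estimate [12,13] to non-orthogonal mirrors. Estimates for all periodic Gibbs measures on the square lattice are due to Hadas and Peled [14].

*Proof.* Here $n$ is fixed. For a periodic set $X$ of cells with density $\nu(X)$, let $P(X)$ be the pressure when $f_z$ is inserted only on $X$. We first show that

$$
P(X)\le p(0)+\nu(X)\,[p(\theta)-p(0)]. \tag{11}
$$

There are four families of mirrors: the layers, and the vertical planes through each of the three families of lattice lines. All reflections preserve the sublattices, and hence badness. The only bonds crossing a mirror are ferromagnetic $J_2$ bonds between mirror images. So each family is reflection positive on a rectangular torus aligned with it.

A family cuts space into slabs $\Sigma$. Let $X^\Sigma$ be obtained by reflecting $X\cap\Sigma$ into every slab. The chessboard estimate for one family of parallel planes [12] gives

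$$
P(X)\le{\rm avg}_\Sigma\,P(X^\Sigma).
$$

The pressure does not depend on the shape of the torus, so we may apply this repeatedly with different families.

Let $\partial(X)$ be the density of faces separating $X$ from its complement. On average, the passage to $X^\Sigma$ preserves $\nu$ and removes exactly the part of $\partial$ that lies in the chosen mirrors. Choosing the best family removes at least a quarter. After $\ell$ steps we have a random periodic set $X_\ell$ with

$$
P(X)\le\mathbb E P(X_\ell),\qquad \mathbb E\nu(X_\ell)=\nu(X),\qquad \mathbb E\partial(X_\ell)\le(3/4)^\ell\partial(X).
$$

Now cut space into boxes of side $R$. All but a fraction $O(R^3\partial(X_\ell))$ lie wholly inside or wholly outside $X_\ell$. Decoupling the boxes proves (11) for $X_\ell$, up to an error $O(1/R+R^3\partial(X_\ell))$. Letting $\ell\to\infty$ and then $R\to\infty$ proves (11).

Put $G=\exp\sum_{z\in B}f_z$ and $\kappa=e^{|B|(p(\theta)-p(0))}$. Take $N$ disjoint translates $G_i$, placed along a sparse period lattice of $\mu$ in a large box $V$. Boundary conditions change weights by at most $e^{O(|\partial V|)}$. Repeating $V$ periodically and using (11), we get for every subset $Y$ of the translates

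$$
\mu\Big(\prod_{i\in Y}G_i\Big)\le e^{O(|\partial V|)}\kappa^{|Y|}.
$$

Hence $\mu(\prod_i(1+\eta G_i))\le e^{O(|\partial V|)}(1+\eta\kappa)^N$ for $\eta>0$. Jensen's inequality and $N\to\infty$ give $\mu(\ln(1+\eta G))\le\ln(1+\eta\kappa)$. Let $\eta\to0$. ∎

Choose $\theta=c\ln^2n$ with $c$ as in (10). Equations (7), (9) and (10) give $p(\theta)\le-\frac n6\min F+C\ln n$. A single configuration nearest to $\omega$ gives $p(0)\ge-\frac n6\min F-C\ln n$. For large $n$, Lemma 4 thus yields

$$
\mu(\text{all cells of }B\text{ are bad})\le e^{-c'|B|\ln^2n}. \tag{12}
$$

### 4.3 Decomposition into types

We use the following standard consequence of the Peierls argument (see ref. [15] for the boundary connectivity).

**(P)** Suppose a random set $\mathcal S\subset\mathbb Z^3$ contains any $\ell$ given points with probability at most $\eta^\ell$, with $\eta$ small. Then its complement almost surely has a unique infinite nearest-neighbor component $\mathcal K$. The set $\mathbb Z^3\setminus\mathcal K$ has only finite components, even when diagonal neighbors are joined. A given point is outside $\mathcal K$ with probability $O(\eta)$.

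Divide the sites into cubic *blocks* of side $L=\lceil\ln n\rceil$ in lattice coordinates. A block is *defective* if a bad cell lies within distance $12L$ of it. By (12), (P) applies to the defective blocks with $\eta\le e^{-c\ln^2n}$.

There is therefore a unique infinite cluster of good cells, and its cells share one type $\omega$. This type is a tail variable, invariant under translations that preserve the sublattices. Conditioning on it decomposes any periodic Gibbs measure into periodic Gibbs measures of definite type. In a measure of type $\omega$,

$$
\langle m_v\rangle=\omega_v+O(n^{-1/2}\ln n). \tag{13}
$$

The lattice symmetries and the spin flip act transitively on $\mathcal M$, so every type occurs.

### 4.4 Uniqueness within a type

Estimate (13) does not yet distinguish a PD phase from a slightly distorted 3FR phase. For this we need uniqueness. The fluctuations around $\omega$ are strongly coupled and frustrated, so we first change variables to decouple them.

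**Gaussian form.** Put $\varphi_v=n(1+m_v)/2-\lfloor n(1+\omega_v)/2\rfloor\in\mathbb Z$. Write minus the logarithm of the weight as a sum of local terms $e_v(\varphi)$, equal to $+\infty$ outside the allowed range. Sums over all sites are understood through their changes under finite modifications of $\varphi$.

If $|\varphi|\le C\sqrt n\ln n$ near $v$, then (8) gives

$$
e_v=q_v+O(n^{-1/2}\ln^3n),
$$

where the quadratic polynomial $q_v$ comes from the Taylor expansion of $\mathcal I$ at $\omega$. By (9) and (10), the gradient of $\mathcal I$ vanishes there and its Hessian is uniformly positive. Thus

$$
\sum_vq_v={\rm const}+\frac1{2n}\langle\varphi,H\varphi\rangle ,
$$

where $H$ has finite range and $c\le H\le C$.

**Change of variables.** Color the blocks with eight colors according to the parities of their coordinates. Let $G_i$ be the inverse of $H$ restricted to colors $1,\dots,i$, with $G_0=0$. Its Neumann series shows that its entries decay exponentially, uniformly in $L$.

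Gaussian elimination by colors gives $H=(1-R)^{\rm T}Z(1-R)$. The rows of $R$ of color $i$ are those of $-G_iH_{\le i,>i}$, so they involve only later colors. The operator $Z$ joins only sites of equal color, with $Z_{ii}=H_{ii}-H_{i,<i}G_{i-1}H_{<i,i}$. Both $R$ and $Z$ decay exponentially.

Obtain $\tilde R$ from $R$ by deleting entries at distance greater than $L$. Obtain $\tilde Z$ from $Z$ by deleting entries between different blocks. Then

$$
E=H-(1-\tilde R)^{\rm T}\tilde Z(1-\tilde R)
$$

has range at most $3L$ and absolute row sums at most $Ce^{-cL}$. Define

$$
\psi=(1-\tilde R)\varphi,\qquad y_v=\varphi_v-\lfloor(\tilde R\varphi)_v\rfloor .
$$

This rounding is the device used for integer wavelet transforms [16]. Solving from color 8 down to color 1 shows that $\varphi\mapsto y$ is a bijection of integer fields. The map and its inverse have range at most $7L$. Each multiplies local bounds on the field by at most a constant, and $|y-\psi|\le1$.

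In the new variables, minus the logarithm of the weight is

$$
{\rm const}+\sum_Q\Big[\frac1{2n}\langle y_Q,\tilde Zy_Q\rangle+\varepsilon_Q(y)\Big], \tag{14}
$$

where $Q$ runs over blocks and

$$
\varepsilon_Q=\sum_{v\in Q}\Big[e_v-q_v+\frac{\varphi_v(E\varphi)_v}{2n}\Big]+\frac{\langle\psi_Q,\tilde Z\psi_Q\rangle-\langle y_Q,\tilde Zy_Q\rangle}{2n}.
$$

The function $\varepsilon_Q$ depends only on $y$ in the cube $N(Q)$ of blocks within ten steps of $Q$. If $|y|\le C\sqrt n\ln n$ there, then

$$
|\varepsilon_Q|\le CL^3\big(n^{-1/2}\ln^3n+e^{-cL}\ln^2n\big)=o(1). \tag{15}
$$

**Exchange of two copies.** We combine disagreement percolation [17] with a random-cluster construction [18]. Let $y,y'$ be independent samples of two periodic Gibbs measures $\mu,\mu'$ of type $\omega$.

Put $\Xi_Q=\varepsilon_Q(y)+\varepsilon_Q(y')$. Let $\Xi_Q^*\le\infty$ be its maximum over all ways of exchanging $y$ and $y'$ on blocks of $N(Q)$. Independently for each $Q$, mark it *closed* with probability $e^{\Xi_Q-\Xi_Q^*}$, and *open* otherwise.

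In the joint weight, a closed block contributes $e^{-\Xi_Q^*}$. This factor and the quadratic terms of (14) are invariant under every exchange on blocks. An open block contributes $e^{-\Xi_Q}-e^{-\Xi_Q^*}$, which is invariant under exchange on all of $N(Q)$ or on none of it.

Join the cubes $N(Q)$ of open blocks into clusters when they overlap. We show that all clusters are finite.

Call $Q$ *regular* if, in both copies, it is not defective and has type $\omega$. By (15), a regular block is open with conditional probability $o(1)$. Let $\mathcal S$ consist of the blocks within ten steps of a block that is defective in either copy, or is regular and open. Among any $\ell$ blocks, at least $\ell/C$ have disjoint surroundings. So (12) and the conditional independence of the marks show that (P) applies to $\mathcal S$ for large $n$.

The blocks of $\mathcal K$ have type $\omega$ in both copies. Suppose $N(Q)$ meets $\mathcal K$. No block within ten steps of the meeting point is defective, so $Q$ is regular. By the definition of $\mathcal S$, $Q$ is then closed. Every cluster therefore lies in a finite component of the complement of $\mathcal K$.

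Now let $O$ be a local observable. Let $\mathcal C$ be the union of the blocks on which it depends with the clusters that meet them. The set $\mathcal C$ is finite and is determined by the marks. Exchanging the copies on $\mathcal C$ preserves the joint law and turns $O(y)$ into $O(y')$. Hence $\mu=\mu'$.

The same exchange bounds the covariance of $O$ with any bounded $O'$ by $2\|O\|_\infty\|O'\|_\infty$ times the probability that $\mathcal C$ meets the support of $O'$. Thus $\mu$ has trivial tail and is a pure phase.

By uniqueness, $\mu$ is invariant under every symmetry that fixes $\omega$. In the PD range, one such symmetry is the spin flip combined with rotation by $\pi$ about a site of the disordered sublattice. It forces the form $(m,-m,0)$ exactly. In the 2FR range, the rotation alone about a site of the minority sublattice forces $(m,m,-m')$. In the paramagnetic range the spin flip suffices. The strict inequalities follow from (13). This proves Theorem 1. ∎

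## 5. Domain Walls and Latent Heat

Let $p(\Gamma,a,j)$ be the pressure per spin for the weight $\Gamma^{\#\text{walls}}e^{-\beta U}$. In any periodic Gibbs measure, the mean of a term of the logarithm of the weight is a subgradient of the pressure [19].

For $\Gamma<\Gamma'<1$, the positive definite matrices $k$ satisfy $k(\Gamma')\le\frac{1+\Gamma'}{1+\Gamma}k(\Gamma)$. The inequality passes to tensor products, and then to the largest eigenvalue of the symmetrized layer transfer matrix. Therefore

$$
p(\Gamma',a,j)-p(\Gamma,a,j)\le\ln\frac{1+\Gamma'}{1+\Gamma}.
$$

Differentiating with respect to $\ln\Gamma'$ at $\Gamma'=\Gamma$ gives the first part of (3).

For the second part, let the walls take real positions, with fugacity $x$ per unit length, and replace the sum over layers by an integral. Call the resulting pressure $e(x,a,j)$. It is minus the ground state energy per spin of the transverse-field Ising model with field $x$. Hence $e$ is homogeneous of degree one and 1-Lipschitz in $x$.

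Record a continuous configuration at integer heights. This changes the interchain action by at most $\delta=2(2a+j)$ per wall. Integrating over the walls in a unit interval gives $\cosh x$ if its end spins agree and $\sinh x$ otherwise. With $\tanh x=\Gamma$ we obtain

$$
e(xe^{-\delta},a,j)\le\ln\cosh x+p(\Gamma,a,j)\le e(xe^{\delta},a,j).
$$

Thus $p=e(\Gamma,a,j)+O(\Gamma\epsilon)$.

The function $\phi(t)=p(\Gamma e^t,(1+t)a,(1+t)j)$ is convex, and $\rho-\beta u$ is a subgradient at $t=0$. For $|t|\le1/2$, homogeneity and the Lipschitz bound give

$$
\phi(t)=(1+t)\,e(\Gamma,a,j)+O(\Gamma t^2+\Gamma\epsilon).
$$

The difference quotients at $t=\pm\sqrt\epsilon$ now give the second part of (3).

For coexisting phases it follows that $\Delta u=k_{\rm B}T[\Delta\rho+O(\Gamma\sqrt\epsilon)]$. Since $\Delta E=J_0\Delta\rho+\Delta u$, we obtain (4). ∎

## 6. Conclusion and Discussion

We have determined the periodic phases of a finite-range STAFI model with strong interplane coupling. The PD phase is a stable pure phase with one exactly unmagnetized sublattice. For large $n$, a twelvefold 3FR phase separates it from the 2FR phase. This holds for every $0<J_2/J_1<1/4$, including the ratio used for CsCoCl$_3$ and CsCoBr$_3$.

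The symmetry of (1) is the same for all $n$. Neither the symmetry nor the mere presence of fluctuations can therefore force a direct first order transition. In the Landau description, the anisotropy $\lambda_6\cos6\theta+\lambda_{12}\cos12\theta$ gives such a transition when $\lambda_{12}<0$, and a 3FR phase when $\lambda_{12}>0$. Theorem 1 shows that the second alternative is realized. The direct transition observed in ref. [7] must depend on the short-range correlations at small $n$.

Theorem 2 applies to the model of ref. [7] itself. It bounds the latent heat by about $(J_0+k_{\rm B}T)e^{-\beta J_0}$, which accounts for its smallness. It also revises the interpretation given there. Whenever the jump exceeds the error in (4), the domain walls contribute about $J_0/k_{\rm B}T$ times as much as all interchain bonds together. This is an asymptotic statement. At the simulated transition $\epsilon\simeq0.25$, so the correction need not be negligible.

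Some questions remain open. We have no explicit value of $n_0$, and we have not determined the order of the three transitions at finite $n$. Our results neither prove nor contradict the Monte Carlo phase diagram at $n=1$. If that diagram is correct, the 3FR phase disappears as $n$ decreases, and it would be interesting to find where.

## References

1. W. B. Yelon, D. E. Cox and M. Eibschütz: Phys. Rev. B **12** (1975) 5007.
2. M. Mekata and K. Adachi: J. Phys. Soc. Jpn. **44** (1978) 806.
3. A. Farkas, B. D. Gaulin, Z. Tun and B. Briat: J. Appl. Phys. **69** (1991) 6167.
4. M. Mekata: J. Phys. Soc. Jpn. **42** (1977) 76.
5. H. Shiba: Prog. Theor. Phys. **64** (1980) 466.
6. O. Koseki and F. Matsubara: J. Phys. Soc. Jpn. **69** (2000) 1202.
7. N. Todoroki and S. Miyashita: J. Phys. Soc. Jpn. **73** (2004) 412; cond-mat/0310488.
8. Y. Nishiwaki and N. Todoroki: cond-mat/0512332.
9. S. V. Isakov and R. Moessner: Phys. Rev. B **68** (2003) 104409.
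10. S. Biswas and K. Damle: arXiv:1603.06473.
11. Z. Shen, T. Zhang, Z. Lou and F. Pan: arXiv:2612.25734.
12. J. Fröhlich, R. Israel, E. H. Lieb and B. Simon: Commun. Math. Phys. **62** (1978) 1.
13. M. Biskup: math-ph/0610025.
14. D. Hadas and R. Peled: arXiv:2206.01276.
15. Á. Timár: Proc. Amer. Math. Soc. **141** (2013) 475.
16. A. R. Calderbank, I. Daubechies, W. Sweldens and B.-L. Yeo: Appl. Comput. Harmon. Anal. **5** (1998) 332.
17. J. van den Berg: Commun. Math. Phys. **152** (1993) 161.
18. R. G. Edwards and A. D. Sokal: Phys. Rev. D **38** (1988) 2009.
19. H.-O. Georgii: *Gibbs Measures and Phase Transitions* (de Gruyter, Berlin, 1988) Chap. 16.
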